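\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\title[Bounded invariant dynamics for supercritical NLS]{A short proof of almost sure global well-posedness for energy supercritical NLS on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

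\begin{document}

\begin{abstract}
A theorem of M.~Sy provides, for the defocusing Schr\"odinger equation on $\T^3$ with any power $p\ge3$, an invariant measure on $H^s$, $s\ge2$, which charges large data, gives densities to the mass and the energy, and is carried by global solutions of slow growth. We prove this theorem in one page, using an explicit measure on plane waves. We also give a short independent construction by fluctuation-dissipation, which needs no plane waves. Its damping acts only outside a ball of $H^s$. The resulting solutions are bounded for all time, so no globalization argument is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $p\ge3$ be a real number and let $\T^3=(\R/2\pi\Z)^3$. This paper concerns the equation
\begin{equation}\label{NLS}
\partial_tu=-i\big(Lu+f(u)\big),\qquad L=1-\Delta,\quad f(u)=|u|^{p-1}u,
\end{equation}
for $u:\R\times\T^3\to\C$. Multiplication by $e^{it}$ turns it into the usual defocusing NLS. Its mass and energy are
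\[
M(u)=\frac12\int_{\T^3}|u|^2,\qquad
E(u)=\int_{\T^3}\Big(\frac12|u|^2+\frac12|\nabla u|^2+\frac{|u|^{p+1}}{p+1}\Big).
\]
When $p>5$ the critical Sobolev exponent $\frac32-\frac2{p-1}$ exceeds $1$, and these conservation laws do not control the norms used in the local theory. Defocusing supercritical equations can indeed blow up \cite{MRRS,BCGS}, and the preprint \cite{OAI} obtains an open set of blow-up data on $\T^{12}$. In the other direction, Sy \cite{Sy} showed that \eqref{NLS} is globally well-posed almost surely for a suitable invariant measure. Our purpose is to give a short proof of that theorem.

\subsection{Earlier work on invariant measures}
Bourgain \cite{Bou} showed how invariant measures of Galerkin systems, together with tail estimates and a local theory, produce global solutions. Gibbs measures are too rough to treat \eqref{NLS} in this way. Smoother invariant measures come from the fluctuation-dissipation method of Kuksin \cite{Kuk04} and Kuksin--Shirikyan \cite{KS}, in which one adds a damping and a noise and lets both tend to zero. The laws of the conserved quantities under such measures were studied in \cite{Kuk08,Shi}.

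The proof in \cite{Sy} joins the two methods. It comprises a local theory uniform in the Galerkin parameter, a damping with an exponential weight, a pathwise inviscid limit, statistical ensembles built by Bourgain's iteration, a transfer of these ensembles to infinite dimensions through restricted measures, and a local time estimate taken from \cite{Shi}. The scheme was adapted to other domains in \cite{SY,GLS}. The closest simplification known to us is that of Gueye, Longmou-Moffo and Sy \cite{GLS}, who remove the restricted measures and keep the local theory and the ensembles.

Little is known about the supports of fluctuation-dissipation measures. For the 2D Euler equation, Latocca \cite{Lat} points out that such a measure might be carried by steady states, even though the law of the $L^2$ norm has no atoms.

\subsection{The method}
We give two independent constructions.

The first proves Sy's theorem in full. Plane waves are classical solutions of \eqref{NLS} (see for instance \cite{FGL}), and it is folklore that averaging over periodic orbits gives invariant measures. We observe that a plane wave with random \emph{bounded amplitude} and random \emph{unbounded frequency} has every property in the theorem. The amplitude gives the densities and the frequency gives the large data. The Lipschitz constant is uniform because the nonlinear phase does not depend on the frequency. To our knowledge this has not been pointed out.

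That measure lives on a countable union of two-dimensional discs and says nothing about other data. The theorem asks for no more, but one may still want measures of the kind built in \cite{Sy}, which come from a noise acting on all modes. Our second construction provides them. We keep from \cite{Sy} the order of the two limits, the use of a norm-dependent coefficient in the damping, and the final superposition of measures. The new point is that the damping \emph{vanishes on a ball of $H^s$ and is not sent to zero with the noise}. The zero-noise limit is then an invariant measure of the Galerkin system whose support lies in the ball. Since the support is invariant, its orbits never leave the ball, and Gronwall's lemma in $L^2$ removes the truncation. The local theory, the tail estimates, the ensembles and the local times are all unnecessary. The three estimates we need follow from one balance identity, of the type used for densities in \cite{Kuk08,Shi} and \cite[Section 8]{Sy}.

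\subsection{Main results}
Here is Theorem 1.1 of \cite{Sy}. As there, $s-$ stands for $s-\epsilon$ with $\epsilon>0$ small.

\begin{thm}\label{main}
Let $p\ge3$ and $s\ge2$, and let $\xi:[0,\infty)\to(0,\infty)$ be increasing and concave. There is a Borel probability measure $\mu$ on $H^s$ with the following properties.
\begin{enumerate}
\item For $\mu$-almost every $u_0$, equation \eqref{NLS} has a unique solution $t\mapsto\phi^tu_0$ in $C(\R,H^s)$ with initial value $u_0$.
\item The laws of $M$ and $E$ under $\mu$ are absolutely continuous with respect to Lebesgue measure.
\item $\mu(\|u\|_s\ge n)>0$ for every $n>0$.
\item The flow $\phi^t$ behaves as follows.
\begin{enumerate}
\item For each $T_0>0$ there is $C(T_0)$ such that, for all $u,v$ in a set of full measure,
\[
\sup_{|t|\le T_0}\|\phi^tu-\phi^tv\|_s\le C(T_0)\|u-v\|_s .
\]
\item It preserves $\mu$.
\item For $\mu$-almost every $u_0$ and all $t\in\R$,
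\[
\|\phi^tu_0\|_{s-}\le C_\xi(\|u_0\|_{s-})\,\xi(\ln(1+|t|)).
\]
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rmq}
Our measure does not depend on $p$, $s$ or $\xi$. The proof works without change on $\T^d$ for $s>d/2$, which is the extension stated in \cite[Remark 1.2]{Sy}. Positivity of $\xi(0)$ is necessary, since otherwise (4c) at $t=0$ forces $u_0=0$. If $\xi$ vanishes at $0$ only, our proof gives (4c) for $|t|\ge1$.
\end{rmq}

The second construction uses two estimates on the nonlinearity:
\begin{equation}\label{H}\tag{H}
\|f(u)\|_{s-1}\le C_*\|u\|_{L^\infty}^{p-1}\|u\|_{s-1},\qquad
f:H^s\to H^s\text{ is Lipschitz on bounded sets.}
\end{equation}
They hold if $p$ is an odd integer or $p>\lceil s\rceil+1$, and so for every $p\ge3$ when $s=2$. Indeed, Moser's inequality states that $\|\Phi(u)\|_\sigma\le C(\Phi,\sigma,\|u\|_{L^\infty})\|u\|_\sigma$ for $\sigma>0$ and $\Phi\in C^{\lceil\sigma\rceil}$ with $\Phi(0)=0$; see \cite[Chapter 13]{Tay} and \cite[Lemma A.9]{Tao}. The first estimate follows from the case $\Phi=f$ by homogeneity. The second follows from the case $\Phi=f'$, because $H^s$ is an algebra.

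Both estimates are also used in \cite[Proposition 2.1 and Section 3.1]{Sy}. They do restrict $(p,s)$, since $f(\sin x_1)\notin H^{p+1/2}$ unless $p$ is an odd integer. Our proof of Theorem \ref{main} does not use them.

\begin{thm}\label{second}
Let $p\ge3$ and $s\ge2$ satisfy \eqref{H}. Let $\cH$ be either $L^2$ or its subspace of functions that are odd in each of $x_1,x_2,x_3$. For each integer $n\ge1$ there are $R_n>0$, a Borel set
\[
\Sigma^n\subset\{u\in\cH:\ \|u\|_s\le R_n,\ E(u)>n\}
\]
and a probability measure $\mu^n$ on $\Sigma^n$ such that:
\begin{enumerate}
\item[(i)] each $u_0\in\Sigma^n$ has a unique solution $\phi^tu_0$ in $C(\R,H^s)$, and $\phi^t\Sigma^n=\Sigma^n$ for all $t$;
\item[(ii)] $\phi^t$ preserves $\mu^n$, and $\|\phi^tu-\phi^tv\|_s\le e^{C_n|t|}\|u-v\|_s$ for $u,v\in\Sigma^n$;
\item[(iii)] the laws of $M$ and $E$ under $\mu^n$ are absolutely continuous.
\end{enumerate}
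\end{thm}

The Fourier support of a nonzero function that is odd in each variable lies in no affine plane. With the second choice of $\cH$, therefore, none of these solutions is a plane wave or comes from a torus of lower dimension.

\begin{cor}\label{cor}
Under \eqref{H}, the measure $\mu^*=\sum_{n\ge1}2^{-n}\mu^n$ satisfies (1), (2), (3), (4b) and (4c) of Theorem \ref{main}. It satisfies (4a) with a constant that also depends on an upper bound for $E(u)$ and $E(v)$. Moreover, almost surely,
\begin{equation}\label{bounded}
\sup_{t\in\R}\|\phi^tu_0\|_s\le C(\|u_0\|_{s-}).
\end{equation}
\end{cor}

The Lipschitz constant obtained in the proof of \cite[Proposition 5.7]{Sy} is likewise local: it depends on the index of the ensemble containing the data. The bound \eqref{bounded} improves on (4c), having neither growth nor loss of regularity. Like \cite{Sy}, we make no claim about the dimension of the support of $\mu^*$, and we do not exclude that it consists of standing waves.

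\subsection{Organization of the paper}
Section \ref{S2} contains the whole proof of Theorem \ref{main}. The other sections prove Theorem \ref{second} and Corollary \ref{cor} without using it. Section \ref{S3} introduces the damping and estimates the stationary measures, Section \ref{S4} takes the two limits, and Section \ref{S5} treats the densities and the size of the data.

\subsection*{General notations}
We give $\T^3$ total measure $1$, which changes $M$, $E$ and the norms only by constant factors. We write $\|u\|$ for the $L^2$ norm, $(u,v)=\operatorname{Re}\int u\bar v$, $\|u\|_r=\|L^{r/2}u\|$ and $\langle k\rangle^2=1+|k|^2$. The derivatives of a functional $F$ at $u$ are $F'(u;v)$ and $F''(u;v,w)$. Solutions of \eqref{NLS} are understood through Duhamel's formula
\begin{equation}\label{duh}
u(t)=e^{-itL}\Big(u(0)-i\int_0^te^{i\tau L}f(u(\tau))\,d\tau\Big).
\end{equation}
We often use the embedding $H^r\subset L^\infty$ for $r>3/2$, and the mean value inequality
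\begin{equation}\label{lip}
\|f(u)-f(v)\|\le p\max(\|u\|_{L^\infty},\|v\|_{L^\infty})^{p-1}\|u-v\|.
\end{equation}

\section{An explicit measure and the proof of Theorem \ref{main}}\label{S2}

For $z\in\C$ with $|z|\le1$ and $k\in\Z^3$, put $w_{z,k}(x)=ze^{ik\cdot x}$. Then $\|w_{z,k}\|_r=|z|\langle k\rangle^r$ for every $r$. Choose $z$ uniformly in the unit disc and, independently, choose $k$ with probability proportional to $e^{-|k|}$. Let $\mu$ be the law of $w_{z,k}$ in $H^s$.

\medskip\noindent
\emph{Proof of (1).} We have $Lw_{z,k}+f(w_{z,k})=(\langle k\rangle^2+|z|^{p-1})w_{z,k}$. Hence
\begin{equation}\label{wave}
\phi^tw_{z,k}=e^{-it(\langle k\rangle^2+|z|^{p-1})}w_{z,k}
\end{equation}
is a smooth global solution. Any two solutions $u,v\in C([-T,T],H^s)$ are bounded in $L^\infty$. If $u(0)=v(0)$, then \eqref{duh} and \eqref{lip} give $\|u(t)-v(t)\|\le C\big|\int_0^t\|u-v\|\,d\tau\big|$, and $u=v$ by Gronwall's lemma.

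\medskip\noindent
\emph{Proof of (2).} The variable $\rho=|z|$ has a density on $(0,1)$, and
\[
M(w_{z,k})=\frac{\rho^2}2,\qquad E(w_{z,k})=\frac{\langle k\rangle^2\rho^2}2+\frac{\rho^{p+1}}{p+1}.
\]
For fixed $k$ these are smooth functions of $\rho\in(0,1)$ with positive derivative, so their laws are absolutely continuous. A countable mixture of absolutely continuous laws is absolutely continuous.

\medskip\noindent
\emph{Proof of (3).} The event $\{|z|\ge\frac12,\ \langle k\rangle^s\ge2n\}$ has positive probability, and on it $\|w_{z,k}\|_s\ge n$.

\medskip\noindent
\emph{Proof of (4a).} Let $u=w_{z,k}$ and $v=w_{z',k'}$. If $k\ne k'$, then $\phi^tu$ and $\phi^tv$ are orthogonal in $H^s$ and have constant norms, so their distance is constant. If $k=k'$, then, since $|z|,|z'|\le1$,
\begin{align*}
\|\phi^tu-\phi^tv\|_s&=\langle k\rangle^s\big|e^{-it|z|^{p-1}}z-e^{-it|z'|^{p-1}}z'\big|\\
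&\le\langle k\rangle^s\Big(|z-z'|+|t|\,\big||z|^{p-1}-|z'|^{p-1}\big|\Big)
\le\big(1+(p-1)|t|\big)\|u-v\|_s .
\end{align*}
Thus $C(T_0)=1+(p-1)T_0$ works.

\medskip\noindent
\emph{Proof of (4b).} By \eqref{wave}, the flow fixes $k$ and $|z|$ and shifts $\arg z$ by an angle depending only on $t$, $k$ and $|z|$. Given $k$ and $|z|$, the variable $\arg z$ is uniform on the circle, and the shift preserves its law.

\medskip\noindent
\emph{Proof of (4c).} By \eqref{wave}, every Sobolev norm is constant in time. Since $\xi$ is increasing, we may take $C_\xi(y)=y/\xi(0)$. This completes the proof of Theorem \ref{main}. \qed

\section{Fluctuation-dissipation with damping outside a ball}\label{S3}

From now on we assume \eqref{H}. Let $e_1,e_3,e_5,\dots$ enumerate the functions $e^{ik\cdot x}$ if $\cH=L^2$, and the functions $\sqrt8\prod_{j=1}^3\sin(k_jx_j)$ with $k_j\ge1$ in the odd case. Put $e_{2j}=ie_{2j-1}$. Then $(e_m)_{m\ge1}$ is a real orthonormal basis of $\cH$, with $Le_m=\lambda_me_m$, $\lambda_m\ge1$ and $|e_m|^2\le8$. Note that $f$ maps $\cH\cap L^\infty$ into $\cH$.

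Let $P_N$ be the orthogonal projection onto $V_N=\operatorname{span}(e_1,\dots,e_{2N})$. The Galerkin vector field
\[
X_N(u)=-i\big(Lu+P_Nf(u)\big)
\]
is $C^2$ on $V_N$. Since $M'(u;v)=(u,v)$ and $E'(u;v)=(Lu+f(u),v)$, it conserves $M$ and $E$. It therefore generates a global $C^2$ flow $\phi_N^t$.

\subsection{The damping}
We want a damping that removes much more energy than mass. It can balance the noise only if the noise injects much more energy than mass, and this will force the data to be large.

\begin{lem}\label{damping}
For each $\omega\ge1$ there is $R>0$ with the following property. On each $V_N$ there is a locally Lipschitz vector field $D$, vanishing for $\|u\|_s\le R$, whose dissipation rates $\cM(u)=M'(u;D(u))$ and $\cE(u)=E'(u;D(u))$ satisfy
\begin{equation}\label{rates}
\cM\ge0,\qquad \cE\ge\omega\cM+(\|u\|_s-R)_+(1+E).
\end{equation}
\end{lem}

\begin{proof}
For $u\in V_N$ set
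\[
b=\omega+C_*\|u\|_{L^\infty}^{p-1},\quad \kappa=(2b)^s,\quad G=L^{s-1}u+\kappa Lu,\quad Y=\|u\|_2^2+\|u\|_{L^{p+1}}^{p+1}.
\]
Then $\kappa\ge4$, $Y\ge E(u)$ and $M'(u;G)=\|u\|_{s-1}^2+\kappa\|u\|_1^2\ge0$. The map $f$ is the gradient of a convex function on $\R^2$, so integration by parts gives $(f(u),Lu)\ge\|u\|_{L^{p+1}}^{p+1}$. By \eqref{H}, $|(f(u),L^{s-1}u)|\le(b-\omega)\|u\|_{s-1}^2$. Hence
\[
E'(u;G)-\omega M'(u;G)\ge\|u\|_s^2-b\|u\|_{s-1}^2+\kappa\big(Y-\omega\|u\|_1^2\big).
\]
Separating the cases $\lambda\ge2b$ and $\lambda<2b$ shows that $b\lambda^{s-1}\le\frac12\lambda^s+\kappa$ for $\lambda\ge0$. Thus $b\|u\|_{s-1}^2\le\frac12\|u\|_s^2+\kappa\|u\|^2$. Also $\|u\|^2\le\|u\|_1^2\le\|u\|\,\|u\|_2\le Y^\gamma$, where $\gamma=\frac1{p+1}+\frac12<1$. Therefore
\[
E'(u;G)-\omega M'(u;G)\ge\tfrac12\|u\|_s^2+\kappa\big(Y-(\omega+1)Y^\gamma\big).
\]
If $Y^{1-\gamma}\ge2(\omega+1)$, the last term is at least $Y$. Otherwise $Y$ is bounded, and so is $\kappa$, because $H^2\subset L^\infty$. In both cases the last term is at least $E(u)-C_\omega$, with $C_\omega\ge0$ independent of $u$ and $N$. Take $R^2=2(C_\omega+1)$ and $D(u)=(\|u\|_s-R)_+\,G$.
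\end{proof}

\subsection{Stationary measures and uniform bounds}
Fix numbers $a_m>0$ with $\sum\lambda_ma_m^2<\infty$, and independent standard real Brownian motions $\beta_m$. Fix $\omega\ge1$, and take $R$ and $D$ from Lemma \ref{damping}. For $\alpha>0$ consider on $V_N$ the equation
\begin{equation}\label{sde}
du=\big(X_N(u)-D(u)\big)dt+\sqrt{2\alpha}\sum_{m\le2N}a_me_m\,d\beta_m .
\end{equation}
For a $C^2$ function $\psi$ on $V_N$, write
\[
T_\psi=\sum_{m\le2N}a_m^2\psi''(u;e_m,e_m),\qquad Q_\psi=\sum_{m\le2N}a_m^2\psi'(u;e_m)^2 .
\]
The generator of \eqref{sde} is $\cL\psi=\psi'(u;X_N-D)+\alpha T_\psi$. We have $M''(u;e_m,e_m)=1$ and $\lambda_m\le E''(u;e_m,e_m)\le\lambda_m+8p\int|u|^{p-1}$. It follows that
\begin{equation}\label{trace}
a_1^2\le T_M\le T_E\le C_0(1+E),
\end{equation}
where $C_0$ depends only on $p$ and $(a_m)$. In particular $C_0$ does not depend on $\omega$.

We use Khasminskii's criterion \cite[Theorems 3.5 and 3.7]{Kha}. A finite-dimensional diffusion with locally Lipschitz coefficients does not explode, and has a stationary probability measure, if some $C^2$ function $V\ge0$ satisfies $V\to+\infty$ and $\cL V\to-\infty$ at infinity. Here $V=E$ works, since \eqref{rates} and \eqref{trace} give
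\[
\cL E=-\cE+\alpha T_E\le\big(\alpha C_0-(\|u\|_s-R)_+\big)(1+E).
\]
Let $\nu_{\alpha,N}$ be a stationary measure. By It\^o's formula,
\begin{equation}\label{stat}
\int\cL\psi\,d\nu_{\alpha,N}=0\qquad\text{for all }\psi\in C_c^2(V_N).
\end{equation}
Put $K=\sup\{1+E(u):\|u\|_s\le R+1\}<\infty$ and $W=\min(1+E,K)$.

\begin{prop}\label{bounds}
Let $\alpha\le1/(2C_0)$ and $\nu=\nu_{\alpha,N}$. For $F\in\{M,E\}$, $m\le2N$ and $0\le g\in C_c(\R)$,
\begin{align}
\int(\|u\|_s-R)_+\,d\nu&\le2C_0K\alpha,\label{ball}\\
\int W\,d\nu&\ge\frac{a_1^2\,\omega}{2C_0},\label{large}\\
a_m^2\int g(F(u))\,F'(u;e_m)^2\,d\nu&\le2C_0K\int_\R g.\label{dens}
\end{align}
\end{prop}

\begin{proof}
Let $(F,\cF)$ be $(M,\cM)$ or $(E,\cE)$, and let $h\in C^1(\R)$ vanish near $+\infty$. The function $\psi(u)=\int_{F(u)}^\infty h$ belongs to $C^2_c(V_N)$, and \eqref{stat} reads
\begin{equation}\label{balance}
\int h(F)\,\cF\,d\nu=\alpha\int\big(h(F)\,T_F+h'(F)\,Q_F\big)\,d\nu .
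\end{equation}
By \eqref{rates}, $\cE\ge0$ everywhere and $\cE\ge1+E$ when $\|u\|_s\ge R+1$. Hence $1+E\le W+\cE$, and $T_F\le C_0(W+\cE)$. Let $h_j(y)=\chi(y/j)$, where $\chi$ is smooth, nonincreasing, equal to $1$ on $(-\infty,1]$ and equal to $0$ on $[2,\infty)$. We apply \eqref{balance} three times.

First take $F=E$ and $h=h_j$. Since $h_j'\le0$ and $\alpha C_0\le\frac12$,
\[
\int h_j(E)\,\cE\,d\nu\le\alpha C_0\int W\,d\nu+\frac12\int h_j(E)\,\cE\,d\nu .
\]
These integrals are finite. Absorbing the last one and letting $j\to\infty$, we obtain
\begin{equation}\label{energy}
\int\cE\,d\nu\le2\alpha C_0\int W\,d\nu\le2\alpha C_0K\le K.
\end{equation}
With \eqref{rates} this gives \eqref{ball}. It also gives $\int(1+E)\,d\nu\le2K$, and so $\int T_F\,d\nu\le2C_0K$.

Next take $F=M$ and $h=h_j$. The function $Q_M\le CE$ is integrable and $|h_j'|\le C/j$. Letting $j\to\infty$ yields $\int\cM\,d\nu\ge\alpha a_1^2$. Since $\cE\ge\omega\cM$, the first inequality in \eqref{energy} gives \eqref{large}.

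Finally take $h(y)=\int_y^\infty g$. The left side of \eqref{balance} is nonnegative, so
\[
\int g(F)\,Q_F\,d\nu\le\int h(F)\,T_F\,d\nu\le2C_0K\int_\R g .
\]
This implies \eqref{dens}.
\end{proof}

\section{The two limits and invariance of the measure}\label{S4}

Let $B=\{u\in\cH:\|u\|_s\le R\}$, with the $L^2$ distance. This is a compact metric space. By interpolation, convergence in $B$ implies convergence in $H^r$ for $r<s$, and so in $H^1\cap L^\infty$. Thus $M$, $E$, $M'(\cdot\,;e_m)$ and $E'(\cdot\,;e_m)$ are continuous on $B$. The $L^2$ and $H^s$ topologies give $B$ the same Borel sets, because $H^s$ is separable and its closed balls are closed in $L^2$.

\subsection{The limit $\alpha\to0$}
Fix $N$. By \eqref{ball}, along some sequence $\alpha\to0$ the measures $\nu_{\alpha,N}$ converge weakly on $V_N$ to a probability measure $\nu_N$ whose support $S_N$ lies in $B$. The integrands in \eqref{large} and \eqref{dens} are bounded and continuous on $V_N$, so both bounds hold for $\nu_N$.

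For $\psi\in C_c^2(V_N)$, the function $\cL\psi$ tends uniformly to $\psi'(u;X_N-D)$ as $\alpha\to0$. Since $D=0$ on $S_N$, \eqref{stat} gives the Liouville equation
\[
\int\psi'(u;X_N(u))\,d\nu_N=0 .
\]
Applied to $\psi\circ\phi_N^t\in C_c^2(V_N)$, it says that $\frac d{dt}\int\psi\circ\phi_N^t\,d\nu_N=0$. Hence $\nu_N$ is invariant under $\phi_N^t$. A homeomorphism that preserves a measure preserves its support, so
\begin{equation}\label{trap}
\phi_N^tS_N=S_N\subset B\qquad\text{for all }t\in\R .
\end{equation}

\subsection{The limit $N\to\infty$}
Since $B$ is compact, a subsequence of $(\nu_N)$ converges weakly to a probability measure $\nu$ on $B$. From now on $N$ runs through this subsequence. By continuity of the integrands, $\nu$ satisfies \eqref{large}, and it satisfies \eqref{dens} for every $m$. Let $S$ be its support in $B$.

\begin{lem}\label{conv}
Suppose that $u_{0,N}\in S_N$ and $u_{0,N}\to u_0$ in $L^2$. Then \eqref{NLS} has a unique solution $u\in C(\R,H^s)$ with $u(0)=u_0$. It takes values in $B$, has constant energy, and $\phi_N^tu_{0,N}\to u(t)$ in $L^2$ for every $t$.
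\end{lem}

\begin{proof}
By \eqref{lip}, $f$ is Lipschitz from $B$ to $\cH$. So $f(B)$ is compact, and $\varepsilon_N=\sup_{v\in B}\|(1-P_N)f(v)\|$ tends to $0$. By \eqref{trap}, $u_N(t)=\phi_N^tu_{0,N}$ stays in $B$. It therefore satisfies \eqref{duh} up to an error of $L^2$ norm at most $|t|\varepsilon_N$. Gronwall's lemma gives
\[
\|u_N(t)-u_{N'}(t)\|\le e^{C|t|}\big(\|u_{0,N}-u_{0,N'}\|+|t|(\varepsilon_N+\varepsilon_{N'})\big).
\]
Thus $u_N$ converges, locally uniformly in time, to some $u\in C(\R,B)$ that satisfies \eqref{duh}. The integrand in \eqref{duh} is continuous in $L^2$ and, by \eqref{H}, bounded in $H^s$. Its integral is then a Lipschitz function of $t$ with values in $H^s$, so $u\in C(\R,H^s)$. The energy of $u$ is constant because that of $u_N$ is constant and $E$ is continuous on $B$. Uniqueness follows from \eqref{duh}, \eqref{lip} and Gronwall's lemma.
\end{proof}

\begin{prop}\label{flow}
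Equation \eqref{NLS} defines a global flow $\phi^t$ on $S$ that preserves $\nu$ and $E$. For $u,v\in S$ it satisfies $\|\phi^tu-\phi^tv\|_s\le e^{C|t|}\|u-v\|_s$.
\end{prop}

\begin{proof}
Let $u_0\in S$. Each open neighbourhood $O$ of $u_0$ in $B$ has $\liminf\nu_N(O)\ge\nu(O)>0$, so the distance from $u_0$ to $S_N$ tends to $0$. Lemma \ref{conv} therefore defines $\phi^t:S\to B$, with $E\circ\phi^t=E$. Gronwall's lemma with \eqref{lip} shows that $\phi^t$ is continuous for the $L^2$ distance. With \eqref{H}, it gives the stated bound in $H^s$.

For invariance we use Skorokhod's theorem \cite[Theorem 11.7.2]{Dud}, a standard device in this subject \cite{BTT}. It provides random variables $U_N\in S_N$ and $U\in S$, with laws $\nu_N$ and $\nu$, such that $U_N\to U$ in $B$ almost surely. The variable $\phi_N^tU_N$ has law $\nu_N$, and by Lemma \ref{conv} it tends to $\phi^tU$ almost surely. Hence $\phi^tU$ has law $\nu$. As $\phi^t$ is continuous, it follows that $\phi^tS\subset S$. Uniqueness gives the group law, and so $\phi^tS=S$.
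\end{proof}

\section{Densities of the conservation laws and size of the data}\label{S5}

\begin{proof}[Proof of Theorem \ref{second}]
Choose $\omega\ge1$ with $a_1^2\omega>2C_0(1+n)$, and let $R_n=R$, $\nu$ and $S$ be as above. Since $W\le1+E$, \eqref{large} shows that $\Sigma^n=S\cap\{E>n\}$ has positive $\nu$-measure. Let $\mu^n$ be $\nu$ conditioned on $\Sigma^n$. Proposition \ref{flow} shows that $\Sigma^n$ is invariant and gives (i) and (ii).

For (iii), let $F\in\{M,E\}$ and let $Z\subset\R$ be a Borel set of Lebesgue measure zero. By monotone convergence, \eqref{dens} holds when $g$ is the indicator of an open set. Covering $Z$ by open sets of arbitrarily small length, we get
\[
\int_{\{F\in Z\}}F'(u;e_m)^2\,d\nu=0\qquad\text{for every }m.
\]
So for $\nu$-almost every $u$ with $F(u)\in Z$, the bounded linear form $F'(u;\cdot)$ vanishes on $\cH$. For such $u$ we have $\|u\|^2\le F'(u;u)=0$. As $0\notin\Sigma^n$, we conclude that $\mu^n(F\in Z)=0$.
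\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By uniqueness, the flows on the sets $\Sigma^n$ agree on overlaps. Properties (1), (2) and (4b) pass to countable mixtures. Since $s-$ exceeds $3/2$, we have
\[
E(u)\le C\big(\|u\|_{s-}^2+\|u\|_{s-}^{p+1}\big).
\]
This gives (3), because $E>n$ on $\Sigma^n$. A point $u_0$ can belong to $\Sigma^n$ only if $n<E(u_0)$. Hence, on $\bigcup_n\Sigma^n$,
\[
\sup_{t\in\R}\|\phi^tu_0\|_s\le\max_{n<E(u_0)}R_n .
\]
The two displayed bounds give \eqref{bounded}, and so (4c). The second one, with \eqref{H} and Gronwall's lemma, gives the stated form of (4a).
\end{proof}

\begin{rmq}
The two constructions can be combined. Let $\mu'$ be the measure of Section \ref{S2}, conditioned on the invariant set $\{\|v\|_s\ge2R_n\}$. For $u\in\Sigma^n$ and a plane wave $v$ in that set,
\[
\|\phi^tu-\phi^tv\|_s\le R_n+\|v\|_s\le3(\|v\|_s-R_n)\le3\|u-v\|_s .
\]
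So for every $\delta\in(0,1)$ the measure $(1-\delta)\mu^n+\delta\mu'$ satisfies all of Theorem \ref{main}, including the uniform constant in (4a).
\end{rmq}

\end{document}
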